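# A short proof that the seed influences affine preferential attachment trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marchand and Manolescu proved that affine preferential attachment trees grown from non-isomorphic seeds stay at positive total variation distance. We give a short, self-contained proof. We compare the two likelihoods directly on trees that consist of a fixed core and small branches. On such trees the likelihood of a seed is approximately proportional to an explicit polynomial, and different seeds have no monomial in common. The same proof covers uniform attachment and random seeds.

## 1. Introduction

Fix $\alpha>0$ and a finite tree $S$, the *seed*. Write $|S|$ for its number of vertices. The trees $(T_n^S)_{n\ge |S|}$ start from $S$ and grow one leaf at a time. The new leaf is attached to a vertex $u$ with probability proportional to $\deg u-1+\alpha$. Equivalently, with $\beta=1/(1+\alpha)$, a vertex of degree $d$ has weight
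$$w(d)=1+\beta(d-2)>0 .$$
We also allow $\alpha=\infty$, that is $\beta=0$, which is uniform attachment. Total variation distances are always taken between isomorphism classes of unlabelled, unrooted trees.

**Theorem 1.** *Let $\alpha\in(0,\infty]$, and let $S,S'$ be trees with at least three vertices. Then $\lim_{n\to\infty}d_{TV}(T_n^S,T_n^{S'})$ exists, and it is positive if $S\not\cong S'$.*

### Previous results

For $\alpha=1$, Bubeck, Mossel and Rácz [3] conjectured this statement and proved it for seeds with different degree profiles. Curien, Duquesne, Kortchemski and Manolescu [5] proved the conjecture. Bubeck, Eldan, Mossel and Rácz [2] proved the case $\alpha=\infty$. For general finite $\alpha$, Theorem 1 is the main result of Marchand and Manolescu [7], and theirs is the only proof I know in that generality.

The proofs in [2, 5, 7] follow a common plan. They count weighted embeddings of decorated trees, derive recurrences for these counts, and estimate first and second moments by induction over a partial order on decorated trees. To separate the means, [2] and [5] construct martingales from the counts, while [7] uses a coupling and an analysis of "blind" trees.

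### What is new

The contribution is a proof that needs none of this machinery. It uses two counting identities, a geometric series, and Chebyshev's inequality for a two-colour urn. No result from the literature on the problem is assumed.

The idea is as follows. Of two seeds of equal size, take the one with fewer internal (non-leaf) vertices, and let $R$ be the tree formed by those vertices. With probability bounded below, this seed grows into $R$ with only small branches attached. Given such a tree, the other seed has a non-negligible likelihood only if its internal vertices also form $R$. In that case the two seeds differ in how their leaves are distributed over $R$. The numbers of leaves appear as exponents in the likelihood, so they can be told apart.

The argument naturally proves the following statement. Write $T_n^\mu$ for the tree grown from a random seed with law $\mu$.

**Theorem 2.** *Let $\alpha\in(0,\infty]$ and $k\ge3$. If $\mu\ne\nu$ are probability laws on isomorphism classes of $k$-vertex trees, then $\liminf_{n\to\infty} d_{TV}(T_n^\mu,T_n^\nu)>0$.*

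*Proof of Theorem 1 from Theorem 2.* The isomorphism classes of both processes follow the same Markov kernel. So the distance is non-increasing in $n$, and the limit exists.

Suppose $S\not\cong S'$ and $|S'|\le |S|=k$. Let $\mu$ be the point mass at $S$ and let $\nu$ be the law of $T_k^{S'}$. By the Markov property, it suffices to check that $\mu\ne\nu$. This is clear if $|S'|=k$. Otherwise $T_{k-1}^{S'}$ has at least three vertices, so it has both a leaf and an internal vertex. Attaching the next vertex to one or the other gives different numbers of leaves, so $\nu$ is not a point mass. ∎

### Credit for the ingredients

The reduction just given is the standard one; see [2]. The fact that all histories of a tree are equally likely is the *shape exchangeability* of Crane and Xu [4]. Related likelihood formulas are used in [1, 6] to locate the root or the seed. The number $H(v)$ below is the *rumor centrality* of Shah and Zaman [8], and the identity in (4) is theirs. Lemma 5 is a variant of the urn argument used in [2] for large stars. All of these ingredients are proved here.

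## 2. Counting histories

Let $T$ be a tree with $n$ vertices, and let $U$ be a nonempty subtree. A *history from $U$* is an ordering of the vertices outside $U$ in which each vertex is adjacent to $U$ or to an earlier vertex. Let $H(U)$ be the number of histories from $U$, and write $H(v)=H(\{v\})$.

**Lemma 3.**

(a) *There is a positive function $b$ on isomorphism classes of trees such that, whenever $2\le |S|\le |T|=n$,*
$$\mathbb P(T_n^S\cong T)=\frac{b(T)}{b(S)}\sum_{U\subseteq T,\ U\cong S}H(U).\tag{1}$$

(b) *If $v\notin U$ is adjacent to $U$, and the component of $T-U$ containing $v$ has $h$ vertices, then*
$$H(U\cup\{v\})=\frac{h}{n-|U|}\,H(U).\tag{2}$$

*Proof.* (a) Label the seed by $1,\dots,k$, and label later vertices by their arrival times. The total weight of a tree with $t$ vertices is $t-2\beta$. Multiplying the attachment probabilities shows that each possible labelled outcome $L$ has probability $g(L)/g(S)$, where
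$$g(L)=\frac{\prod_{v\in L}\prod_{d=1}^{\deg_L v-1}w(d)}{\prod_{t=2}^{|L|-1}(t-2\beta)} .$$
The value $g(L)$ depends only on the isomorphism class of $L$.

Choosing an outcome $L$ together with an isomorphism $\varphi:L\to T$ is the same as choosing a subtree $U\subseteq T$, an isomorphism $S\to U$, and a history $\varphi(k+1),\dots,\varphi(n)$ from $U$. Hence
$$\#\{L:L\cong T\}\cdot|\mathrm{Aut}\,T|=|\mathrm{Aut}\,S|\sum_{U\cong S}H(U).$$
This gives (1) with $b(T)=g(T)/|\mathrm{Aut}\,T|$.

(b) A history from $U$ is obtained by choosing an admissible order within each component of $T-U$ and then interleaving these orders arbitrarily. A fraction $h/(n-|U|)$ of the interleavings begin in the component of $v$. These are exactly the histories that begin with $v$, and there are $H(U\cup\{v\})$ of them. ∎

## 3. The likelihood of a tree with small branches

Fix a tree $R$ on $\{1,\dots,r\}$, where $r\ge1$, and positive numbers $x_1,\dots,x_r$ with sum $1$. Let $T$ be an $n$-vertex tree containing $R$ as a subtree. The *branches* of $T$ are the components of $T-R$. The *cluster* $C_i$ consists of the vertex $i$ and the branches adjacent to it. Call $T$ **$\varepsilon$-good** if

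- every branch has at most $\varepsilon n$ vertices, and
- $\big||C_i|/n-x_i\big|\le\varepsilon$ for every $i$.

Let $R[i_1,\dots,i_m]$ be the tree obtained from $R$ by attaching $m$ new leaves, the $j$-th one to the vertex $i_j$. Repetitions are allowed. For a tree $S$ with $r+m$ vertices, define the polynomial
$$p_S(x)=\sum_{(i_1,\dots,i_m):\ R[i_1,\dots,i_m]\cong S}x_{i_1}\cdots x_{i_m}.$$
The sum may be empty. At our point $x$ we have $0\le p_S(x)\le 1$.

For example, let $R$ be the path $1-2-3$. The two trees with degree sequence $(3,2,2,1,1,1)$ give the polynomials $6x_1x_2x_3$ and $3x_1^2x_3+3x_1x_3^2$.

**Lemma 4.** *Let $S$ have $k=r+m$ vertices, at least $r$ of them internal. For all sufficiently small $\varepsilon$ and every $\varepsilon$-good tree $T$ with $n\ge k$ vertices,*
$$\sum_{U\subseteq T,\ U\cong S}H(U)=\frac{H(R)}{m!}\big(p_S(x)+O(\varepsilon)\big).\tag{3}$$
*The threshold for $\varepsilon$ and the implied constant depend only on $k$ and $x$.*

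*Proof.* Assume $\varepsilon\le\min\{1/(2k),\,x_1/2,\dots,x_r/2\}$; in particular $\varepsilon<1/4$. There is at least one branch, so $1/n\le\varepsilon$.

The *depth* of a vertex is its distance from $R$. For $v\notin R$, its *parent* is its neighbour towards $R$. Let $h(v)$ be the number of its descendants, including $v$ itself, so that $h(v)\le\varepsilon n$. Call a copy $U$ of $S$ *deep* if it contains a vertex of depth at least $2$, and *shallow* otherwise.

**Deep copies are negligible.** Let $u$ be the parent of $v$. Computing $H(\{u,v\})$ by (2), once from $u$ and once from $v$, gives
$$H(v)=\frac{h(v)}{n-h(v)}H(u)\le\frac{2h(v)}n H(u).\tag{4}$$
Let $D_j$ be the sum of $H(v)$ over the vertices of depth $j$. The sum of $h(v)$ over the children $v$ of $u$ is at most $n$, and it is at most $\varepsilon n$ if $u\notin R$. So (4) gives
$$D_1\le 2D_0,\qquad D_{j+1}\le2\varepsilon D_j\quad(j\ge1).$$
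Therefore $\sum_{j\ge2}D_j\le 8\varepsilon D_0$.

To bound $D_0$, grow $R$ from any vertex $i\in R$, one vertex at a time. When $j$ is added, its component in (2) contains $C_j$, so the factor in (2) is at least $x_j/2$. Hence $H(R)\ge H(i)\prod_{j}(x_j/2)$, and $D_0=O(H(R))$.

Finally, for any vertex $v$, the sum of $H(U)$ over the $k$-vertex subtrees $U\ni v$ is at most $H(v)$. Indeed, growing $U$ from $v$ in some fixed order and continuing with any history from $U$ produces distinct histories from $v$. Thus
$$\sum_{U\text{ deep}}H(U)\le\sum_{j\ge2}D_j=O(\varepsilon)\,H(R).$$

**Shallow copies give the polynomial.** In a shallow copy $U$, every vertex outside $R$ is a leaf of $U$. Since $U$ has at least $r$ internal vertices, it must contain all of $R$. So
$$U=R\cup\{v_1,\dots,v_m\},$$
where the $v_j$ are distinct vertices of depth $1$ whose parents $i_j$ satisfy $R[i_1,\dots,i_m]\cong S$. Conversely, each such tuple $(v_1,\dots,v_m)$ gives a shallow copy, and each shallow copy comes from $m!$ tuples. Applying (2) $m$ times,
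$$\frac{H(U)}{H(R)}=\prod_{j=1}^m\frac{h(v_j)}{n-r-j+1}=(1+O(\varepsilon))\prod_{j=1}^m\frac{h(v_j)}n .$$

We sum the last product over these tuples. Allowing repetitions among the $v_j$ adds at most
$$\binom m2\sum_{v\text{ of depth }1}\Big(\frac{h(v)}n\Big)^2\le\binom m2\varepsilon .$$
With repetitions allowed, the sum over tuples with given parents $i_1,\dots,i_m$ factorises as
$$\prod_{j=1}^m\frac{|C_{i_j}|-1}{n}=x_{i_1}\cdots x_{i_m}+O(\varepsilon).$$
Summing over the parents and dividing by $m!$ gives (3). ∎

## 4. Small branches can stay small

**Lemma 5.** *Let $S$ be a tree with at least three vertices, obtained by attaching leaves to vertices of $R$. For every $\varepsilon>0$,*
$$\liminf_{n\to\infty}\mathbb P(T_n^S\text{ is $\varepsilon$-good})>0 .$$

*Proof.* Take $N$ large. With positive probability, every new vertex up to time $N$ attaches directly to $R$, and $\big||C_i|-x_iN\big|\le1$ for all $i$ at time $N$. Condition on one such outcome. We show that if $N$ is large enough, then for every $n\ge N$ the tree $T_n^S$ is $\varepsilon$-good with conditional probability at least $1/2$.

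Follow each cluster, and each branch present at time $N$, from time $s=N$. Follow each later branch from its birth time $s>N$. Let $A_t$ be one of these subtrees at time $t\ge s$. The number $e\le r$ of edges leaving $A_t$ does not change with $t$, and the degrees of its vertices sum to $2|A_t|-2+e$. So the next vertex joins $A_t$ with probability
$$X_t=\frac{|A_t|+\beta(e-2)}{t-2\beta}=\frac{|A_t|}{t}+O(1/N),\tag{5}$$
where the implied constant depends only on $r$.

If $\xi_t$ is the indicator that it does join, then
$$X_{t+1}-X_t=\frac{\xi_t-X_t}{t+1-2\beta}.$$
Thus $X$ is a martingale, and this increment has conditional variance at most $X_t/(t-1)^2$. Given the process up to time $s$, the variance of $X_n$ is therefore at most
$$X_s\sum_{t\ge s}\frac1{(t-1)^2}\le \frac{X_s}{s-2}.$$

The values $X_N$ sum to $1$ over the clusters, and to at most $1$ over the branches present at time $N$. At each time $s>N$ at most one branch is born, and it has $X_s=(1-\beta)/(s-2\beta)\le1/s$. By Chebyshev's inequality and a union bound, the probability that $|X_n-X_s|>\varepsilon/2$ for some cluster or branch is at most
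$$\frac4{\varepsilon^2}\Big(\frac2{N-2}+\sum_{s>N}\frac1{s(s-2)}\Big)\le\frac{12}{\varepsilon^2(N-2)} .$$
This is at most $1/2$ for large $N$.

Outside this event, (5) shows that every $|A_n|/n$ is within $\varepsilon/2+O(1/N)$ of its starting value $|A_s|/s$. That value is within $1/N$ of $x_i$ for the cluster $C_i$, and it is at most $1/N$ for a branch. So $T_n^S$ is $\varepsilon$-good, provided $N$ is large. ∎

## 5. Proof of Theorem 2

For each isomorphism class $S$ of $k$-vertex trees, put $c_S=\mu(S)-\nu(S)$. Among the classes with $c_S\neq0$, choose $S_0$ with the fewest internal vertices. Let $R$ be the subtree formed by these $r\ge1$ vertices, and put $m=k-r$. Consider the homogeneous polynomial
$$q=\sum_S\frac{c_S}{b(S)}\,p_S .$$

A monomial $x_{i_1}\cdots x_{i_m}$ records how many leaves are attached to each vertex of $R$, so it determines $R[i_1,\dots,i_m]$ up to isomorphism. Hence the polynomials $p_S$ of different classes $S$ have no monomial in common. Also $p_{S_0}\ne0$, because $S_0$ is $R$ with leaves attached. Therefore $q\ne0$. A nonzero polynomial cannot vanish on the whole positive orthant, so by homogeneity we can fix positive $x_1,\dots,x_r$ with sum $1$ and $q(x)\ne0$.

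By the choice of $S_0$, Lemma 4 applies to every $S$ with $c_S\ne0$. Let $T$ be an $\varepsilon$-good tree with $n\ge k$ vertices, and put $\lambda(T)=b(T)H(R)/m!$. By (1) and (3),
$$\mathbb P(T_n^\mu\cong T)-\mathbb P(T_n^\nu\cong T)=\lambda(T)\big(q(x)+O(\varepsilon)\big)$$
and
$$\mathbb P(T_n^{S_0}\cong T)\le\frac{\lambda(T)}{b(S_0)}\big(1+O(\varepsilon)\big).$$
The implied constants do not depend on $n$ or $T$. So we can fix $\varepsilon>0$ such that, for every such $T$,
$$\big|\mathbb P(T_n^\mu\cong T)-\mathbb P(T_n^\nu\cong T)\big|\ \ge\ \frac{|q(x)|\,b(S_0)}4\;\mathbb P(T_n^{S_0}\cong T).$$
Summing over the isomorphism classes that have an $\varepsilon$-good representative gives
$$d_{TV}(T_n^\mu,T_n^\nu)\ \ge\ \frac{|q(x)|\,b(S_0)}8\;\mathbb P(T_n^{S_0}\text{ is $\varepsilon$-good}).$$
By Lemma 5, the right-hand side has a positive lower limit. ∎
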